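\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage[hidelinks]{hyperref}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{spectraltheorem}{Local-to-global theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{consistency}{Consistency check}

\newcommand\cO{\mathcal{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\one{\mathbf{1}}
\def\bA{\mathbf{A}}
\def\bD{\mathbf{D}}
\def\bG{\mathbf{G}}
\def\bL{\mathbf{L}}
\def\bP{\mathbf{P}}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dR}{dR}
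\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Whit}{Whit}

\numberwithin{equation}{section}

\title{A converse theorem for geometric Whittaker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The Whittaker coefficients of a D-module on $\Bun_G$ form a system of D-modules on the powers of the curve, compatible with fusion. We prove that, conversely, every such system whose cohomological degrees are uniformly bounded above comes from $\Bun_G$. No functional equation or finiteness is assumed. The main step identifies bounded above complexes on the de Rham stack of local systems with the bounded above part of the chiral homology of $\Rep(\check{G})$.\end{abstract}

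\maketitle

\section{Introduction}
\subsection{Notation and conventions}
Fix an algebraically closed field $k$ of characteristic zero and a smooth connected projective curve $X$ with canonical bundle $\omega$. We work with presentable dg categories and colimit preserving derived functors. Degrees are cohomological. For a smooth variety $Y$, let $D(Y)$ be the category of left D-modules. Pullbacks, fibers, tensor products and the t-structure are those of the underlying $\cO$-modules. Thus $\cO_Y$ lies in degree 0 and pullback is right t-exact.

Let $H$ be a reductive group and let $\Loc_H$ be the derived stack of de Rham $H$-local systems on $X$, see section 10 of \cite{AG}. It is quasi-compact with affine diagonal. By theorem 1.4.2 of \cite{DG}, the functor $\Gamma(\Loc_H, -)$ preserves colimits and has finite cohomological dimension. For a finite set $I$ and $V \in \Rep(H^I)$, the universal local system gives an object $\cE_V \in \QCoh(\Loc_H) \otimes D(X^I)$.

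A \textit{system} for $H$ is a family of functors
\[W_I : \Rep(H^I) \rightarrow D(X^I),\]
natural in the possibly empty finite set $I$. So each map $I \rightarrow J$ coherently identifies the pullback of $W_I(V)$ along $X^J \rightarrow X^I$ with $W_J(V|_{H^J})$. Bijections give symmetry, surjections give fusion, and injections say that the trivial representation may be inserted at a moving point. Write $\Sys_H$ for the category of systems. We call $W$ \textit{bounded} if there is one integer $c$ such that
\beq \label{Bounded} W_I(V) \in D(X^I)^{\leq c} \eeq
for all $I$ and all finite dimensional representations $V$ of $H^I$. No lower bound is required. The spectral source of systems is the functor
\[\Gamma_{\Ran} : \QCoh(\Loc_H) \rightarrow \Sys_H, \qquad \Gamma_{\Ran}(Q)_I(V) = \Gamma(\Loc_H, Q \otimes \cE_V).\]

Let $G$ be a connected reductive group with dual group $\check{G}$. Let $D(\Bun_G)$ be the half-twisted automorphic category and $\Whit \in D(\Bun_G)$ the vacuum Poincar\'{e} sheaf, normalized as in \cite{GLC1}. Each $V \in \Rep(\check{G}^I)$ has a Hecke functor $\mathrm{H}_V : D(\Bun_G) \rightarrow D(\Bun_G) \otimes D(X^I)$. The automorphic source of systems is
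\[\coeff : D(\Bun_G) \rightarrow \Sys_{\check{G}}, \qquad \coeff(M)_I(V) = \Hom(\Whit, \mathrm{H}_V M).\]
This records all Whittaker coefficients of $M$. Indeed, by the geometric Casselman--Shalika formula \cite{FGV}, the fiber of $\coeff(M)_I(\boxtimes V^{\lambda_i})$ at distinct points $x_i$ is a shift of the Whittaker coefficient at the divisor $\sum \lambda_i x_i$.

\subsection{Main theorem statement}
Taylor \cite{T} computed the first Whittaker coefficient of a geometric Eisenstein series. He expressed it as factorization homology and found the ring of functions on a moduli space of $\check{N}$-local systems, as geometric Langlands predicts. The geometric Langlands conjecture has since been proved in a series of five papers beginning with \cite{GLC1} and ending with \cite{GLC5}. We use the following form of it. There is a functor $\bL: D(\Bun_G) \rightarrow \QCoh(\Loc_{\check{G}})$ such that
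\begin{enumerate}
\item[(L1)] $\bL$ takes $\mathrm{H}_V$ to tensoring by $\cE_V$, and $\Hom(\Whit, -)$ to global sections. Thus $\coeff = \Gamma_{\Ran} \bL$.
\item[(L2)] $\bL$ has a fully faithful left adjoint, whose image is the category of tempered D-modules.
\item[(L3)] The cohomological amplitude of $\bL$ is bounded on both sides, see section 2 of \cite{GLC1}.
\end{enumerate}

We study the inverse problem: which systems are the Whittaker coefficients of an automorphic sheaf? For automorphic functions on $\GL_n$ this is the subject of converse theorems \cite{CPS}, whose hypothesis is that many twisted $L$-functions satisfy functional equations. For D-modules it turns out that an upper bound is enough, for every $G$.

\begin{maintheorem} A system $W \in \Sys_{\check{G}}$ is isomorphic to $\coeff(M)$ for a bounded above $M \in D(\Bun_G)$ if and only if $W$ is bounded. Moreover $\coeff$ is an equivalence from tempered D-modules on $\Bun_G$ onto the category of colimits of bounded systems.
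\end{maintheorem}

We deduce this from the following statement, whose proof does not use geometric Langlands.

\begin{spectraltheorem} For any reductive group $H$, the functor $\Gamma_{\Ran}$ is an equivalence from bounded above objects of $\QCoh(\Loc_H)$ onto bounded systems.
\end{spectraltheorem}

The category $\Sys_H$ is the unital chiral homology of $\Rep(H)$, see section \ref{Chiral}. In the Betti setting, factorization homology of $\Rep(H)$ is the whole spectral category $\QCoh(\Loc_H)$ by \cite{BFN}. In the de Rham setting chiral homology is strictly larger. The theorem locates the spectral category inside it by a condition that mentions neither $\Loc_H$ nor $\Bun_G$. It also gives a general criterion for spectral decomposition. By a Hecke action on a category $\cM$ we mean $D(X^I)$-linear actions of $\Rep(H^I)$ on $\cM \otimes D(X^I)$, natural in $I$.

\begin{corollary} Let $\cM$ have a Hecke action. Suppose there are generators $m \in \cM$ and a conservative family of functors $\tau: \cM \rightarrow \Vect$ such that each system $V \mapsto \tau(\mathrm{H}_V m)$ is bounded. Then the Hecke action comes from a unique action of $\QCoh(\Loc_H)$.
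\end{corollary}

\begin{remark} The bound in \eqref{Bounded} cannot be replaced by a lower bound, by a bound on fibers at $k$-points, or by a bound linear in $|I|$. Take $G = \bG_m$. For a character $\lambda \in \mathbf{Z}^I$ let $W_I(\lambda)$ be the local cohomology complex of $\cO_{X^I}$ along the locus where the divisor $\sum \lambda_i x_i$ is zero. This is a system, and $W_I(\lambda)$ lies in degrees between $0$ and $|I|$. Its fiber at a divisor is $k$ if the divisor is zero, and vanishes otherwise. But $\coeff(M)$ is pulled back from $\Bun_{\bG_m}$, so it has isomorphic fibers at linearly equivalent divisors. Therefore $W$ is not automorphic. \end{remark}

\begin{consistency} Let $\sigma$ be a $\check{T}$-local system and let $\Loc_{\check{N}}^{\sigma}$ be the fiber over $\sigma$ of the stack of $\check{B}$-local systems. The ring of functions found in \cite{T} is the $I = \emptyset$ term of the system $V \mapsto \Gamma(\Loc_{\check{N}}^{\sigma}, \cE_V)$. It is shown there that $\Loc_{\check{N}}^{\sigma}$ is the quotient of an affine derived scheme by $\check{N}$. Hence this system satisfies \eqref{Bounded} with $c = \dim \check{N}$. \end{consistency}

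\subsection{Proof outline}
Systems are objects of a tensor category $\cC$, freely generated by an $H$-local system on $X$. The functor $\Gamma_{\Ran}$ is the fully faithful right adjoint of a tensor functor $\ell: \cC \rightarrow \QCoh(\Loc_H)$. So the problem is to show that $\ell$ kills no nonzero bounded $F$. Let $V$ be the universal local system in a faithful representation of dimension $n$. We make finitely many base changes of $\cC$, keeping $F$ nonzero, until $V$ becomes an ordinary family of local systems.

In sections \ref{Heights} and \ref{Constant}, we describe the allowed base changes. Boundedness gives a vanishing criterion: a suitable family of objects over a complete curve vanishes as soon as one member does. In section \ref{DeRham}, we apply the criterion to the pencil $\nabla + t\alpha$, which degenerates a connection to a 1-form. It shows that the de Rham cohomology of $V$, twisted by an irreducible holonomic D-module, behaves like a finite dimensional complex of at most the expected Euler characteristic.

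In section \ref{Equation}, we find a horizontal map from $V$ or its dual to an ordinary D-module. Scalar differential operators of order at most $n$ with a pole of order $d$ form a projective space of dimension about $(n+1)d$. If there were no horizontal map, their cokernels on $V$ would form a bundle of rank at most $nd$ with a linear resolution, and this rank is too small. In section \ref{Induction}, we split off the resulting quotient and induct on $n$. Sections \ref{Chiral} and \ref{Conclusion} return to $\cC$ and prove the theorems.

Full faithfulness of $\Gamma_{\Ran}$ is due to Gaitsgory and Rozenblyum, see section 4.3 of \cite{G}, and section \ref{Chiral} only recasts it. Our contribution is the description of the image. The closest earlier result is in \cite{AGKRRV}, which builds on \cite{L} and \cite{NY}. There, systems with \textit{lisse} values are described using the stack of local systems with restricted variation. The values of our systems need not be lisse, holonomic or coherent. The conclusion of the corollary for $D(\Bun_G)$ itself is a theorem of Drinfeld and Gaitsgory, proved with opers, see section 4.5 of \cite{G}.

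Three ideas in the proof are borrowed. Trivializing objects by base change is Deligne's method for constructing fiber functors \cite{De}. Passing from exactness of an averaging functor to vanishing of its high powers is the strategy of \cite{GVan}; the Euler characteristic argument used there needs finiteness, and we replace it by the pencil. The modification at a point that makes averaging exact is a form of Beilinson's maximal extension \cite{B}. Our argument relies on algebraic families of D-modules, and we make no claim about $\ell$-adic sheaves.

\section{Proof of the main theorem}
\subsection{Heights and refinements}\label{Heights}
In this section we set up a notion of cohomological degree in a tensor category that survives base change.

Tensor categories and tensor functors are symmetric monoidal. A tensor category $\cD$ is \textit{rigid} if the unit $\one$ is compact and dualizable objects generate. Then compact and dualizable objects coincide. For a separated noetherian scheme $S$ put $\cD_S = \cD \otimes \QCoh(S)$. Operations on sheaves and D-modules extend $\cD$-linearly. A functor $\tau: \cD \rightarrow \Vect$ extends to $\cD_S \rightarrow \QCoh(S)$ and to $\cD \otimes D(X) \rightarrow D(X)$, and it commutes with these operations. We use three facts that hold in any tensor category.
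\begin{enumerate}
\item[(T1)] For a triangle $a \rightarrow b \rightarrow c$, the exterior power $\Lambda^N b$ has a finite filtration with graded pieces $\Lambda^i a \otimes \Lambda^{N-i} c$. Also $\Lambda^i(a[1]) = (\Sym^i a)[i]$.
\item[(T2)] A dualizable object $a$ is a retract of $a \otimes a^{\vee} \otimes a$. So if $a^{\otimes j} \otimes F = 0$ for some $j \geq 1$, then $a \otimes F = 0$.
\item[(T3)] Say that $a$ has \textit{rank} $n$ if $\Lambda^{n+1} a = 0$ and $\Lambda^n a$ is invertible. Evaluation on the standard representation identifies the space of tensor functors $\Rep(\GL_n) \rightarrow \cD$ with the space of rank $n$ objects. This is theorem 1.7 of \cite{I}.
\end{enumerate}

From now until section \ref{Chiral}, let $\cD$ be a rigid tensor category equipped with a conservative set $T$ of functors $\tau: \cD \rightarrow \Vect$. The \textit{height} of an object $F$ of $\cD$ or $\cD_S$ is
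\[h(F) = \sup \{ i : H^i(\tau F) \neq 0 \text{ for some } \tau \in T \}.\]
It is $-\infty$ only for $F = 0$. Call $F$ \textit{bounded} if $h(F) < \infty$. Call $a \in \cD_S$ \textit{positive} if
\[h(a \otimes F) \leq h(F) \quad \text{for all } F \in \cD.\]
Equivalently, $\Gamma(U, a) \in \cD$ is positive for each affine open $U \subset S$. Call $a$ \textit{flat} if it is dualizable and both $a$ and $a^{\vee}$ are positive. These words apply to objects of $\cD \otimes D(X)$ through their images in $\cD_X$.

Positive objects include $\QCoh(S)^{\leq 0}$. They are closed under colimits, extensions, retracts and pullback. They are closed under tensor products, because $\Gamma(U \times U, a \boxtimes b) = \Gamma(U, a) \otimes \Gamma(U, b)$ and we can restrict to the diagonal. If $a \in \cD \otimes D(X)$ is positive, then so are $\Gamma_{\dR}(X, a)[2]$ and, for $U$ affine, $\Gamma_{\dR}(U, a)[1]$.

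A \textit{refinement} $\cD \rightarrow \cD'$ is a finite composition of functors of two kinds.
\begin{enumerate}
\item[(R1)] The free module functor $\cD \rightarrow \Mod_A(\cD)$, for a positive commutative algebra $A$.
\item[(R2)] The quotient by the ideal generated by a dualizable object $c$ such that $c \otimes F = 0$ for every bounded $F$.
\end{enumerate}
In both cases $\cD'$ is rigid. The right adjoint $\rho: \cD' \rightarrow \cD$ is conservative, preserves colimits and satisfies the projection formula. Equip $\cD'$ with the functors $\tau \rho$. By the projection formula, refinements preserve positive objects, hence also flat objects.

Refinements do not increase height. For (R1) this is the definition of positivity. For (R2), let $F$ be bounded. Then $c^{\vee} \otimes F = 0$ by (T2), so $F$ is right orthogonal to the ideal generated by $c$. Therefore $\rho$ takes the image of $F$ back to $F$. In particular (R2) kills no nonzero bounded object.

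We allow $\cD'$ to come with a linear structure over an algebraically closed extension $k'$ of $k$. An example is $\cD \otimes k'$, which is of kind (R1). We then replace $X$ by $X_{k'}$ and continue to write $k$ for the ground field. This does not change $\cD'_X$ or $\cD' \otimes D(X)$ or heights, and the functors $\tau\rho$ are canonically $k'$-linear.

\textit{Fix a nonzero bounded $F \in \cD$. ``After refining'' means after passing to some refinement in which the image of $F$ is nonzero.}

\subsection{Constant objects}\label{Constant}
In this section we give two ways to simplify an object by refining. An object or morphism of $\cD$ is \textit{constant} if it is identified with the image of one in $\Vect$. Its degrees and cohomology then refer to the complex of vector spaces.

\begin{proposition}\label{ConstantProp}
(a) Let $a \in \cD$ be flat with $\Lambda^{r+1} a = 0$. After refining, $a = \one^{\oplus s}$ for some $s \leq r$.

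(b) Let $C$ and $C'$ be finite dimensional complexes, in degrees $\leq 0$ and $\geq 0$ respectively. Any morphism $C \otimes \one \rightarrow C' \otimes \one$ is constant after refining.
\end{proposition}
\begin{proof}
(a) Let $\delta \in H^0 \End(\one)$ be the dimension of $a$. Taking the partial trace of the antisymmetrizer shows that the composition
\beq \label{PartialTrace} \Lambda^j a \rightarrow \Lambda^{j+1} a \otimes a^{\vee} \rightarrow \Lambda^j a \eeq
is $(\delta - j)/(j+1)$. Hence $\Lambda^j a$ has dimension $\binom{\delta}{j}$, and $\binom{\delta}{r+1} = 0$. So $\one$ is a finite product of algebras, on each of which $\delta$ is an integer $s$ with $0 \leq s \leq r$. These algebras are positive, and we pass to one over which $F$ is nonzero.

For $j > s$ the map \eqref{PartialTrace} is invertible, so $\Lambda^{s+1} a = 0$ by descending induction. The object $\Lambda^s a$ has dimension 1. Its exterior square is a sum of Schur functors of $a$ with more than $s$ rows, so it vanishes. Thus the symmetry of $(\Lambda^s a)^{\otimes 2}$ is the identity, and evaluation and coevaluation for $\Lambda^s a$ are mutually inverse. Therefore $a$ has rank $s$.

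Let $A$ be the image of $\cO(\GL_s)$ under the functor given by (T3). It is a sum of retracts of tensor products of copies of $a$ and $a^{\vee}$, so it is positive. It has $\one$ as a summand, so $A \otimes F \neq 0$. Finally $A \otimes a$ is a free $A$-module of rank $s$.

(b) The morphism is an algebra map from $R = \Sym(C \otimes C'^*)$ to $\End(\one)$. Here $R$ is connective and $H^0(R)$ is a polynomial ring. Choose $\tau$ with $\tau F \neq 0$. Then $\tau F$ is a bounded above $R$-module and $\tau(F \otimes_R -) = \tau F \otimes_R -$. The complex $\tau F \otimes_R H^0(R)$ has the same top cohomology as $\tau F$, so it is nonzero. A nonzero complex over a noetherian ring has a nonzero fiber at some prime, see lemma 2.12 of \cite{N}. So there is a map from $R$ to an algebraically closed field $k'$ with $F \otimes_R k' \neq 0$. The algebra $A = \one \otimes_R k'$ is positive, because $k'$ is built from $R$ by colimits. Over $A$ the morphism is constant.
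\end{proof}

The next proposition is the vanishing criterion.

\begin{proposition}\label{PencilProp}
Let $y$ be a closed point of a smooth connected projective curve $Y$. Let $b \in \cD_Y$ be dualizable, and flat over $Y - y$. If the fiber $b_y$ vanishes, then $b = 0$ after refining.
\end{proposition}
\begin{proof}
The local cohomology of $b$ at $y$ is built from copies of $b_y$, so it vanishes. The same holds for $b^{\vee} \otimes \omega_Y$. By Serre duality $c = \Gamma(Y, b)$ is dualizable, and
\[c = \Gamma(Y - y, b), \qquad c^{\vee}[-1] = \Gamma(Y - y, b^{\vee} \otimes \omega_Y).\]
Both are positive because $Y - y$ is affine. For any bounded $F'$, (T2) gives
\[h(c \otimes F') \leq h(c \otimes c^{\vee} \otimes c \otimes F') \leq h(c \otimes F') - 1.\]
Since $h(c \otimes F') < \infty$, this forces $c \otimes F' = 0$. So we may kill $c$ by (R2). Then $b$ vanishes on the affine curve $Y - y$, hence everywhere.
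\end{proof}

\subsection{Twisted de Rham cohomology}\label{DeRham}
In this section we bound the cohomology of a local system with coefficients in $\cD$.

A \textit{local system of rank $n$ in $\cD$} is a flat object $V \in \cD \otimes D(X)$ of rank $n$. By proposition \ref{ConstantProp}, any given fiber $V_x$ is $\one^{\oplus n}$ after refining. For $K \in D(X)$ put
\[\Av_V(K) = \Gamma_{\dR}(X, V \otimes K)[1] \in \cD.\]
For compact $K$, let $\chi(K)$ be the Euler characteristic of $\Gamma_{\dR}(X, K)[1]$. For example, the module $\delta_x = \cO(\infty x)/\cO$ has $\Av_V(\delta_x) = V_x$ and $\chi(\delta_x) = 1$.

Let $\bD$ be duality for D-modules, so that $\bD\cO = \cO$. For compact $K$, the object $\Av_V(K)$ is dualizable and, naturally in $K$,
\beq \label{Duality} \Av_V(K)^{\vee} = \Av_{V^{\vee}}(\bD K). \eeq
Indeed $\Gamma_{\dR}(X, -)[2]$ is left adjoint to $\cD \rightarrow \cD \otimes D(X)$, so for all $a \in \cD$
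\[\Hom(\Av_V(K), a) = \Hom(K, a \otimes V^{\vee})[1] = \Hom(\one, a \otimes \Av_{V^{\vee}}(\bD K)).\]

For a coherent sheaf $E$ let $\ind(E) = D_X \otimes E \otimes \omega^{-1}$. Maps $\ind(E_0) \rightarrow \ind(E_1)$ are the same as differential operators $P: E_0 \rightarrow E_1$, see \cite{S}. Write $[P] \in D(X)$ for the cone. Then
\beq \label{TwoTerm} \Av_V[P] = \cone\big(\Gamma(X, V \otimes E_0) \rightarrow \Gamma(X, V \otimes E_1)\big), \eeq
and $\chi[P] = \chi(X, E_1) - \chi(X, E_0)$. If $E_0$ and $E_1$ are vector bundles, then $\bD[P] = [P^{\dagger}]$ for the adjoint operator $P^{\dagger}: E_1^* \otimes \omega \rightarrow E_0^* \otimes \omega$.

Here is a test for positivity. Suppose that $P$ is an operator between vector bundles, and that at some point $x$ it induces a surjection on polar parts,
\beq \label{Polar} E_0(\infty x)/E_0 \twoheadrightarrow E_1(\infty x)/E_1. \eeq
Then $\Av_V[P]$ is positive. To see this, use the local cohomology triangle
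\[V_x \otimes [P]_x[-1] \rightarrow \Av_V[P] \rightarrow \Gamma_{\dR}(X - x, V \otimes [P])[1].\]
The third term is positive because $X - x$ is affine. The fiber $[P]_x$ is the cone of \eqref{Polar}, which lies in degree $-1$, so the first term is also positive. The same argument applies to a $k[t]$-linear operator $E_0[t] \rightarrow E_1[t]$.

\begin{proposition}\label{DeRhamProp}
Let $V$ be a local system of rank $n$ in $\cD$. Let $K$ be an irreducible holonomic D-module that is a nonzero vector bundle near $x$. After refining, $\Av_V(K)$ is constant and finite dimensional, lies in degrees $-1, 0, 1$, and has Euler characteristic at most $n\chi(K)$. Moreover the evaluation map
\[\Gamma_{\dR}(X, V \otimes K) \rightarrow V_x \otimes K_x\]
is constant and injective on $H^0$.
\end{proposition}
\begin{proof}
Let $e$ be the generic rank of $K$. Being irreducible, $K$ has no $\cO$-torsion. Choose a good filtration $K_i$. The symbol $\gr_i K \rightarrow \gr_{i+1} K \otimes \omega$ is an isomorphism for large $i$, so the Spencer resolution gives
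\[K = [\nabla: E_0 \rightarrow E_1], \qquad E_0 = K_i, \quad E_1 = K_{i+1} \otimes \omega.\]
These are vector bundles of rank $e$, and we may assume $E_0 = K$ near $x$.

Choose two more points $x_1, x_2$ and a nonzero section $\alpha$ of $\omega(x_1 + x_2)$. Consider the operators
\[P_t = \nabla + t\alpha: E_0(-x) \rightarrow E_1(x + x_1 + x_2).\]
They extend to a pencil over $\bP^1$ with $P_{\infty} = \alpha$. Twisting the source of \eqref{TwoTerm} by $\cO_{\bP^1}(-1)$, we get a dualizable $b \in \cD_{\bP^1}$ with fibers $b_t = \Av_V[P_t]$.

We claim that $b$ is flat over $\bA^1$. Near $x$, the operator $P_t$ is a nonsingular connection on $K$, viewed as a map $K(-x) \rightarrow K \otimes \omega(x)$. It satisfies \eqref{Polar} over $k[t]$, because $d(z^{-j}) = -jz^{-j-1}dz$ produces poles of every order at least 2. Near $x$ the adjoint is, up to sign, the dual connection $K^*(-x) \rightarrow K^* \otimes \omega(x)$. So it too satisfies \eqref{Polar}. The claim follows by \eqref{Duality}.

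The operator $P_{\infty}$ is an injective map of vector bundles, with cokernel of length $\chi(K) + 4e$. So $b_{\infty}$ is an iterated extension of this many fibers of $V$. By (T1),
\[\Lambda^{r+1} b_{\infty} = 0 \quad \text{for} \quad r = n(\chi(K) + 4e).\]
Apply proposition \ref{PencilProp} to $\Lambda^{r+1} b$, and then proposition \ref{ConstantProp} to $b_0$. After refining, $b_0 = \one^{\oplus s}$ with $s \leq r$. We also trivialize the fibers of $V$ at $x, x_1, x_2$.

It remains to undo the modifications of $E_0$ and $E_1$. Let $B = \Av_V[\nabla: E_0(-x) \rightarrow E_1]$. There are triangles
\[B \rightarrow b_0 \rightarrow \one^{\oplus 3ne} \quad \text{and} \quad V_x \otimes K_x \rightarrow B \rightarrow \Av_V(K),\]
and the boundary map of the second is evaluation at $x$. By proposition \ref{ConstantProp}(b), we may assume that $b_0 \rightarrow \one^{\oplus 3ne}$ is constant. Then $B$ is constant in degrees $0$ and $1$. By the same proposition we may next assume that $V_x \otimes K_x \rightarrow B$ is constant. Now the whole second triangle is constant, and $\Av_V(K)$ has Euler characteristic $s - 4ne \leq n\chi(K)$. The other assertions follow from the long exact sequence.
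\end{proof}

\subsection{Finding a differential equation}\label{Equation}
In this section we relate a local system in $\cD$ to an ordinary D-module on the curve.

\begin{proposition}\label{EquationProp}
Let $V$ be a local system of rank $n \geq 1$ in $\cD$. After refining, there exist an irreducible holonomic D-module $K$, a point $x$ near which $K$ is a vector bundle, and a morphism
\[V \rightarrow K \quad \text{or} \quad V^{\vee} \rightarrow K\]
in $\cD \otimes D(X)$ whose fiber at $x$ is a nonzero constant matrix.
\end{proposition}
\begin{proof}
Suppose not. We first show that for every algebraically closed $k' \supset k$ and every holonomic module $K$ on $X_{k'}$,
\beq \label{WedgeVanishing} \Lambda^N \Av_V(K) \otimes F = 0 \quad \text{for all } N \geq 0 \text{ with } N > n\chi(K). \eeq
By (T1) and additivity of $\chi$, we may assume that $K$ is irreducible. The case $K = \delta_x$ is clear, so let $K$ have positive generic rank.

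Suppose that $F_1 = \Lambda^N \Av_V(K) \otimes F$ is nonzero. It is bounded, because $\Av_V(K)[1]$ is positive. Apply proposition \ref{DeRhamProp} with $F_1$ in place of $F$, first to $(V, K)$ and then to $(V^{\vee}, \bD K)$. In the resulting refinement $F_1$ is nonzero, hence so is $F$. A nonzero class in degree $-1$ of the constant complex $\Av_V(K)$ gives a morphism $V^{\vee} \rightarrow K$ whose fiber at $x$ is a nonzero constant. We assumed that there is none. So $\Av_V(K)$ lies in degrees $\geq 0$, and likewise $\Av_{V^{\vee}}(\bD K)$. By \eqref{Duality} the object $\Av_V(K)$ is then positive, and tensoring with $F_1$ shows that it has nothing in degree 1. Therefore $\Av_V(K) = \one^{\oplus s}$ with $s \leq n\chi(K) < N$. This contradicts $F_1 \neq 0$ and proves \eqref{WedgeVanishing}.

Next we vary $K$ in a complete family. For a line bundle $L$ write $\Gamma_L = \Gamma(X, V \otimes L)$. Fix a point $x$ and put $L' = L(dx)$. The sheaf of differential operators $L \rightarrow L'$ of order at most $n$ has graded pieces $\cO(dx) \otimes \omega^{-j}$ for $0 \leq j \leq n$. By Riemann--Roch, its space of sections has dimension at least $(n+1)d$ minus a constant depending only on $n$ and $X$. Let $\bP^m$ be the space of lines in it. Choose $d \geq 1$, independently of $L$, so large that
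\[m \geq N := nd + 1.\]
The universal operator defines
\[b = \cone\big(\Gamma_L \boxtimes \cO(-1) \rightarrow \Gamma_{L'} \boxtimes \cO\big) \in \cD_{\bP^m}.\]

The fiber of $b$ at a geometric point is $\Av_V[P]$ for a nonzero operator $P$. Since $D_X$ has no zero divisors and $X$ is a curve, $[P]$ is a holonomic module in degree 0. It has $\chi[P] = d$. By \eqref{WedgeVanishing}, every geometric fiber of $\Lambda^N b \otimes F$ vanishes. Applying each $\tau$ and using lemma 2.12 of \cite{N} again, we get $\Lambda^N b \otimes F = 0$.

By (T1), the object $\Lambda^N b$ has a filtration with graded pieces
\[(\Lambda^{N-i} \Gamma_{L'} \otimes \Sym^i \Gamma_L)[i] \boxtimes \cO(-i), \qquad 0 \leq i \leq N.\]
The line bundles $\cO(-1), \dots, \cO(-m)$ have no cohomology, and $N \leq m$. Therefore
\begin{align*}
\Gamma(\bP^m, \Lambda^N b) &= \Lambda^N \Gamma_{L'}, \\
\Gamma(\bP^m, \Lambda^N b \otimes \cO(N - m - 1)) &= (\Sym^N \Gamma_L)[N - m].
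\end{align*}
So both of these kill $F$. As $L$ was arbitrary, $\Lambda^N \Gamma_L$ and $\Sym^N \Gamma_L$ kill $F$ for every line bundle $L$.

A partition of $N^2$ has at least $N$ rows or at least $N$ columns. By Pieri's rule the corresponding Schur functor of $\Gamma_L$ is a retract of a tensor multiple of $\Lambda^N \Gamma_L$ or of $\Sym^N \Gamma_L$. Hence $\Gamma_L^{\otimes N^2}$ kills $F$, and by (T2) so does $\Gamma_L$. But $V_x$ is the cone of $\Gamma_{\cO(-x)} \rightarrow \Gamma_{\cO}$. So $V_x$ kills $F$, and so does the invertible object $\Lambda^n V_x$. This contradicts $F \neq 0$.
\end{proof}

\subsection{Induction on the rank}\label{Induction}
In this section we show that, after refining, a local system in $\cD$ comes from the usual moduli stack.

\begin{proposition}\label{AlgebraicProp}
Let $V$ be a local system of rank $n$ in $\cD$. After refining, there exist a connective commutative $k$-algebra $R$, an algebra map $R \rightarrow \End(\one)$, and an $R$-point $\sigma$ of $\Loc_{\GL_n}$ such that $V = \sigma \otimes_R \one$.
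\end{proposition}
\begin{proof}
If $n = 0$ then $V = 0$. Otherwise apply proposition \ref{EquationProp}. The statement is invariant under duality, so we may assume there is a morphism $\psi: V \rightarrow K$ whose fiber $\psi_x$ is a nonzero constant matrix $k^n \rightarrow K_x$.

First we show that $\psi$ is surjective in the following sense. Let $F' \in \cD$ have height at most $0$, let $\tau \in T$, and put $M = H^0(\tau F')$. We claim that the map of D-modules
\beq \label{Surjective} H^0\big(\tau(V \otimes F')\big) \rightarrow M \otimes K \eeq
is onto. Since $K$ is irreducible with endomorphism ring $k$, the image is $M_0 \otimes K$ for a subspace $M_0 \subset M$. The complex $\tau(V \otimes F')$ lies in degrees $\leq 0$, and taking the fiber at $x$ is right exact. Hence
\beq \label{FiberImage} M_0 \otimes K_x = M \otimes \im(\psi_x) \eeq
inside $M \otimes K_x$. As $\psi_x \neq 0$, this gives $M_0 = M$.

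The claim shows that the fiber $V'$ of the morphism $\psi$ is positive. Now take $F'$ to be a shift of $F$, with $\tau$ chosen so that $M \neq 0$. Then \eqref{FiberImage} shows that $\psi_x$ is onto. Moreover $V$ is dualizable, hence compact, in $\cD_X$. So as an $\cO$-linear map, $\psi$ factors through a coherent subsheaf of $K$. By surjectivity of \eqref{Surjective}, this subsheaf is all of $K$. Therefore $K$ is a vector bundle with connection on all of $X$, of some rank $e$ with $1 \leq e \leq n$.

It follows that $V'$ is dualizable. Its dual is the cone of $K^* \rightarrow V^{\vee}$, which is positive. So $V'$ is flat, and $V'_x = \one^{\oplus (n-e)}$. By proposition \ref{PencilProp} for the curve $X$, we may assume $\Lambda^{n-e+1} V' = 0$. Then $\Lambda^n V = \Lambda^{n-e} V' \otimes \Lambda^e K$ by (T1). So $V'$ is a local system of rank $n - e$. By induction we may assume that $V' = \sigma' \otimes_{R'} \one$ for a local system $\sigma'$ over a connective algebra $R'$.

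Finally, $V$ is classified by a morphism $K \rightarrow V'[1]$. This morphism is nullhomotopic at $x$, because $\psi_x$ is a split surjection. So it lifts to a morphism $\one \rightarrow C \otimes_{R'} \one$, where
\[C = \cone\big(\Gamma_{\dR}(X, K^* \otimes \sigma') \rightarrow (K^* \otimes \sigma')_x\big).\]
This is a perfect $R'$-module. Its fibers lie in degrees $0$ and $1$, since a horizontal section is determined by its value at $x$. Hence $R = \Sym_{R'}(C^{\vee})$ is connective. The lift is an algebra map $R \rightarrow \End(\one)$, and it carries the tautological extension $\sigma$ of $K$ by $\sigma'$ over $R$ to $V$.
\end{proof}

\subsection{Chiral homology}\label{Chiral}
In this section we realize systems as objects of a rigid tensor category and compare it with $\QCoh(\Loc_H)$.

We begin with chiral homology of commutative algebras, as in section 4.6 of \cite{BD}. For any tensor category $\cD$, the functor $\cD \rightarrow \cD \otimes D(X)$ has a left adjoint $\int_X$ on commutative algebras. Thus algebra maps $B \rightarrow \one$ in $\cD \otimes D(X)$ are the same as algebra maps $\int_X B \rightarrow \one$ in $\cD$. On free algebras,
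\[\textstyle \int_X \Sym(a) = \Sym(\Gamma_{\dR}(X, a)[2]).\]
Every $B$ is the geometric realization of the free algebras $\Sym \cdots \Sym(B)$. It follows that $\int_X$ commutes with tensor functors in $\cD$, and that it preserves positivity. In particular, over a connective ring it preserves connectivity.

Let $\cC$ be the universal tensor category equipped with a tensor functor
\[\cE: \Rep(H) \rightarrow \cC \otimes D(X).\]
By section 8 of \cite{AGKRRV} it exists, and it is the colimit of the categories $\Rep(H^I) \otimes D(X^J)$ over the twisted arrow category of maps of finite sets $I \rightarrow J$. The transition functors are restriction of representations and de Rham pushforward. This colimit is the unital chiral homology of $\Rep(H)$. It shows that functors $\phi: \cC \rightarrow \Vect$ are the same as systems, by the rule $W_I(V) = \phi(\cE_V)$.

Since $X$ is proper, the transition functors preserve compact objects. Hence $\one \in \cC$ is compact. The category $\cC$ is generated by tensor products of the objects $\Gamma(X, \cE_V \otimes L)$, with $V$ finite dimensional and $L$ a line bundle. These are dualizable by Serre duality. So $\cC$ is rigid, hence self-dual, and we get an equivalence
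\beq \label{SystemsObjects} \cC = \Sys_H, \qquad F \mapsto \big(V \mapsto \Hom(\one, F \otimes \cE_V)\big). \eeq

Let $T$ consist of the functors $F \mapsto \Hom(\one, F \otimes \Gamma(U, \cE_V))$, where $V$ is a finite dimensional representation of some $H^I$ and $U \subset X^I$ is affine open. This set is conservative by \eqref{SystemsObjects}. An object of $\cC$ is bounded exactly when its system is bounded. For finite dimensional $V$ the object $\cE_V$ is positive, because tensoring with it only enlarges $I$. The same holds for $V^*$, so $\cE_V$ is flat.

The universal local system on $\Loc_H$ gives a tensor functor $\ell: \cC \rightarrow \QCoh(\Loc_H)$. Its right adjoint preserves colimits and is $\cC$-linear, because $\cC$ is rigid and the structure sheaf of $\Loc_H$ is compact. Under \eqref{SystemsObjects} this right adjoint is $\Gamma_{\Ran}$.

\begin{proposition}\label{LocalizationProp}
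For bounded $F \in \cC$, the complex $\ell(F)$ lies in degrees $\leq h(F)$. The functor $\Gamma_{\Ran}$ is fully faithful.
\end{proposition}
\begin{proof}
Let $R$ be connective and let $\sigma$ be an $R$-point of $\Loc_H$, that is, a right t-exact tensor functor $\Rep(H) \rightarrow \Mod_R \otimes D(X)$. Over $\Mod_R(\cC)$ we have the two tensor functors $\cE$ and $\sigma$. Apply them to $\cO(H) \in \Rep(H \times H)$ to get a positive commutative algebra
\[B = \bigoplus_{V \text{ irreducible}} \cE_V \otimes \sigma_{V^*}.\]
Since $\Rep(H)$ is the category of $\cO(H)$-modules in $\Rep(H \times H)$, algebra maps $B \rightarrow \one$ classify isomorphisms $\cE \simeq \sigma$. This stays true after any base change. Let $A_{\sigma} = \int_X B$, viewed as a positive algebra in $\cC$. A tensor functor out of $\Mod_{A_{\sigma}}(\cC)$ consists of tensor functors out of $\cC$ and $\Mod_R$ together with an isomorphism $\cE \simeq \sigma$. By the universal property of $\cC$, we conclude that $\Mod_{A_{\sigma}}(\cC) = \Mod_R$. Thus
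\beq \label{FiberFormula} \sigma^* \ell(F) = \Hom(\one, A_{\sigma} \otimes F). \eeq
The right side lies in degrees $\leq h(F)$, which proves the first assertion.

Pull back $\ell(A_{\sigma})$ along a second point $\sigma'$. The result is a connective algebra that classifies isomorphisms $\sigma' \simeq \sigma$. So $\ell(A_{\sigma}) = \sigma_* \cO$. For $Q \in \QCoh(\Loc_H)$, equation \eqref{FiberFormula} and the projection formula give
\[\sigma^* \ell \Gamma_{\Ran}(Q) = \Gamma(\Loc_H, \sigma_* \cO \otimes Q) = \sigma^* Q.\]
So the counit of the adjunction is an isomorphism.
\end{proof}

\subsection{Bounded systems are automorphic}\label{Conclusion}
In this section we apply proposition \ref{AlgebraicProp} to $\cC$ and deduce the results of the introduction.

\begin{proposition}\label{ConservativeProp}
If $F \in \cC$ is bounded and nonzero, then $\ell(F) \neq 0$.
\end{proposition}
\begin{proof}
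Choose an embedding $H \subset \GL_n$. The standard representation gives a local system of rank $n$ in $\cC$. By proposition \ref{AlgebraicProp} and (T3), there is a refinement $\cC \rightarrow \cD$ that does not kill $F$, over which the restriction of $\cE$ to $\Rep(\GL_n)$ is $\sigma \otimes_R \one$ for an $R$-point $\sigma$ of $\Loc_{\GL_n}$.

Since $H$ is reductive, $\GL_n/H$ is affine. So $\Rep(H)$ is the category of modules over $\cO(\GL_n/H)$ in $\Rep(\GL_n)$. Extensions of $\sigma \otimes_R \one$ to $\Rep(H)$ are therefore classified by $R$-algebra maps
\[\textstyle R' = \int_X \sigma(\cO(\GL_n/H)) \rightarrow \End(\one).\]
The algebra $R'$ is connective and carries a tautological extension $\sigma'$ of $\sigma$. Every representation of $H$ is a summand of one restricted from $\GL_n$, so $\sigma'$ is right t-exact. Thus $\sigma'$ is an $R'$-point of $\Loc_H$, and $\cE = \sigma' \otimes_{R'} \one$ over $\cD$. By the universal property of $\cC$, the refinement factors as
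\[\cC \xrightarrow{\ell} \QCoh(\Loc_H) \xrightarrow{\sigma'^*} \Mod_{R'} \rightarrow \cD.\]
The composition does not kill $F$, so neither does $\ell$.
\end{proof}

\begin{proof}[Proof of the local-to-global theorem]
Since $\Loc_H$ has finite cohomological dimension, $\Gamma_{\Ran}$ takes bounded above complexes to bounded systems. It is fully faithful by proposition \ref{LocalizationProp}. Let $F$ be a bounded system. The same proposition shows that $\ell(F)$ is bounded above. So the cone of the unit
\[F \rightarrow \Gamma_{\Ran} \ell(F)\]
is bounded. It is killed by $\ell$, because $\Gamma_{\Ran}$ is fully faithful. By proposition \ref{ConservativeProp} it vanishes.
\end{proof}

\begin{proof}[Proof of the main theorem]
If $M$ is bounded above, then so is $\bL(M)$ by (L3), and $\coeff(M)$ is bounded by (L1). Conversely let $W$ be bounded, and write $W = \Gamma_{\Ran}(Q)$ with $Q$ bounded above. Let $M$ be the image of $Q$ under the left adjoint of $\bL$. Then $M$ is tempered and $\coeff(M) = W$, by (L1) and (L2). Since $\bL$ is left t-exact up to a shift, its left adjoint is right t-exact up to a shift. So $M$ is bounded above.

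By (L2), the restriction of $\coeff$ to tempered D-modules is identified with $\Gamma_{\Ran}$. This functor is fully faithful and preserves colimits, so its image contains all colimits of bounded systems. It contains nothing else, because every $Q$ is the colimit of its bounded above truncations.
\end{proof}

\begin{proof}[Proof of the corollary]
A Hecke action is the same as an action of $\cC$, see section 8 of \cite{AGKRRV}. For each $m$ and $\tau$, the functor $c \mapsto \tau(c \otimes m)$ on $\cC$ is a bounded system. By the local-to-global theorem it has the form $c \mapsto \Gamma(\Loc_H, Q \otimes \ell(c))$, so it kills the kernel of $\ell$. Hence this kernel acts by zero on the generators, and so on all of $\cM$. By proposition \ref{LocalizationProp}, the tensor category $\QCoh(\Loc_H)$ is the quotient of $\cC$ by this kernel.
\end{proof}

\begin{example}
For $X = \bP^1$ the effect of boundedness can be seen directly. Every D-module $K$ in degree 0 is generated by global sections, so $H^1(X, K(-1)) = 0$. Let $V$ be a finite dimensional representation of $H$. Then
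\[c = \Gamma(X, \cE_V(-1)) \quad \text{and} \quad c^{\vee}[-1] = \Gamma(X, \cE_{V^*}(-1))\]
are both positive. As in proposition \ref{PencilProp}, the object $c$ kills every bounded $F$. The resolution of the diagonal gives a triangle $c \boxtimes \cO(-1) \rightarrow \Gamma(X, \cE_V) \boxtimes \cO \rightarrow \cE_V$, and therefore
\[F \otimes \cE_V = (F \otimes \Gamma(X, \cE_V)) \boxtimes \cO.\]
So bounded systems detect the global fact that a bundle with connection on $\bP^1$ is trivial. The unbounded system in the remark of the introduction does not.
\end{example}

\end{document}
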